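\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\rk}{rk}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Low}{\mathrm{Low}}

\title{Dynamic Base Packing and Covering:\\ Deterministic Approximation and Hardness of Exact Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the base packing number $\Phi$ and the base covering number $\beta$ of a matroid on at most $n$ elements under element insertions and deletions. We give a deterministic algorithm that maintains $(1\pm\eps)$-approximations of both numbers with $O(\eps^{-3}\log^4 n)$ worst-case rank-queries per update. Earlier bounds were at least linear in $\Phi$ or $\beta$, except for a randomized covering algorithm that needs an oblivious adversary. This answers two questions of de Vos and Grilnberger.

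We also prove that approximation is necessary. Maintaining $\lfloor\Phi\rfloor$ or $\lceil\beta\rceil$ exactly takes $n^{1-o(1)}$ rank-queries per update, even with randomization and amortization, and this is tight up to the $o(1)$. A $(1\pm\eps)$-approximation takes $\min\{n,1/\eps\}^{1-o(1)}$ queries. Both lower bounds are unconditional.

The algorithm keeps a collection of independent sets balanced by single exchanges, which it locates by counting. The lower bounds hide many disjoint augmenting paths in a transversal matroid.
\end{abstract}

\tableofcontents

\section{Introduction}
Base packing asks how many disjoint bases a matroid contains, and base covering asks how many bases are needed to cover it. For graphs, these are spanning tree packing and arboricity. De Vos and Grilnberger~\cite{dVG} initiated the study of both problems for matroids whose ground set changes over time. In this paper, we show that both can be approximated deterministically with polylogarithmically many queries per update, while exact answers take almost linearly many. We first fix the model.

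\paragraph{Dynamic Matroids.}
Let $\M$ be a matroid with ground set $E$ and rank function $\rk$, and write $\overline A:=E\setminus A$. An \emph{update} inserts or deletes one element, and does not change the rank of any set avoiding that element. The ground set is initially empty and never has more than $n\ge2$ elements. A \emph{rank-query} returns $\rk(A)$ for a subset $A$ of the current ground set. As in~\cite{dVG}, the cost of an algorithm is its number of rank-queries. Our algorithms take polynomial time between queries. A loop is recognized with one query and can be set aside, so we assume that there are none. Logarithms are to base~$2$.

\paragraph{Packing and Covering.}
For $E\neq\emptyset$, the \emph{packing number} and the \emph{covering number} are
\[
\Phi:=\min_{A:\ \rk(\overline A)<\rk(E)}\frac{|A|}{\rk(E)-\rk(\overline A)}
\qquad\text{and}\qquad
\beta:=\max_{A\neq\emptyset}\frac{|A|}{\rk(A)}.
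\]
They satisfy $1\le\Phi\le|E|/\rk(E)\le\beta\le n$. By theorems of Edmonds~\cite{Edm65a,Edm65b}, the largest number of disjoint bases is $\lfloor\Phi\rfloor$, and the least number of independent sets covering $E$ is $\lceil\beta\rceil$. A \emph{fractional packing} puts nonnegative weights on bases so that each element receives total weight at most~$1$. A \emph{fractional cover} puts nonnegative weights on independent sets so that each element receives at least~$1$. In both cases the \emph{value} is the sum of the weights.

\begin{theorem}\label{thm:pack}
Let $\eps\in(0,1/2)$. There is a deterministic algorithm that maintains a $(1\pm\eps)$-approximation of $\Phi$ with $O(\eps^{-3}\log^4n)$ worst-case rank-queries per update. It also maintains a fractional packing of value at least $(1-\eps)\Phi$ and a set $A$ with $|A|/(\rk(E)-\rk(\overline A))\le(1+\eps)\Phi$. Given an upper bound $\Phi_{\max}$ on $\Phi$, it uses $O(\eps^{-3}\log^3n\log(2\Phi_{\max}))$ queries.
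\end{theorem}

The previous bounds are $O(\Phi_{\max}^2\eps^{-4}\log^3n)$ worst-case and $O(\Phi_{\max}\eps^{-4}\log^3n)$ amortized queries~\cite{dVG}. That paper asks whether the dependence on the packing number can be removed. To our knowledge, this was open even for randomized algorithms.

\begin{theorem}\label{thm:cover}
Let $\eps\in(0,1/2)$. There is a deterministic algorithm that maintains a $(1\pm\eps)$-approximation of $\beta$ with $O(\eps^{-3}\log^4n)$ worst-case rank-queries per update. It also maintains a fractional cover of value at most $(1+\eps)\beta$ and a set $A$ with $|A|/\rk(A)\ge(1-\eps)\beta$. Given an upper bound $\beta_{\max}$ on $\beta$, it uses $O(\eps^{-3}\log^3n\log(2\beta_{\max}))$ queries.
\end{theorem}

For covering, the best previous bounds are due to Arkhipov and Kolmogorov~\cite{AK}, who improve on~\cite{dVG}. They use $O((\beta_{\max}^2\eps^{-2}+\beta_{\max}\eps^{-4})\log^3n)$ worst-case queries deterministically, and $O(\eps^{-6}\log^6n)$ with randomization against an \emph{oblivious} adversary, one that fixes all updates in advance. Theorem~\ref{thm:cover} improves both bounds. Being deterministic, it holds against an adaptive adversary, which answers a second question of~\cite{dVG}.

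\paragraph{Exact Packing and Covering.}
De Vos and Grilnberger expect that polylogarithmic bounds for the exact problems would need fundamentally new methods. We show that such bounds are impossible.

\begin{theorem}\label{thm:lower}
Consider a randomized algorithm, each of whose answers is correct with probability at least $2/3$ against an oblivious adversary. If it maintains $\lfloor\Phi\rfloor$ or $\lceil\beta\rceil$, then it needs
\[
n\,/\,2^{O(\sqrt{\log n\log\log n})}=n^{1-o(1)}
\]
expected amortized rank-queries per update. If it maintains a $(1\pm\eps)$-approximation of $\Phi$ or $\beta$, then the same bound holds with $\min\{n,\lfloor1/(3\eps)\rfloor\}$ in place of $n$, provided this number exceeds an absolute constant. Both bounds hold for transversal matroids with $\beta\le3$.
\end{theorem}

We know of no earlier polynomial lower bound on the queries per update for these problems. Blikstad, Mukhopadhyay, Nanongkai, and Tu~\cite{BMNT} prove an $\Omega(n\log n)$ bound for deterministic \emph{static} matroid union, with independence-queries or with their dynamic oracle. Choudhary, Kumar, and Saggi~\cite{CKS} give exact sensitivity oracles for sparse linear matroids, but these use an explicit representation.

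Standard augmenting path techniques show that the first bound of Theorem~\ref{thm:lower} is almost tight.

\begin{proposition}\label{prop:exact}
There is a deterministic algorithm that maintains $\lfloor\Phi\rfloor$ and $\lceil\beta\rceil$ with $O(n\log^2n)$ worst-case rank-queries per update.
\end{proposition}

For approximation, the optimal exponent of $1/\eps$ thus lies between $1$ and $3$. We do not determine it, and we make no claim of polylogarithmic update \emph{time}.

\subsection{Technical Overview}

\subsubsection{Balanced Collections}
A \emph{collection} is a list $I_1,\dots,I_K$ of independent sets. The \emph{load} $L(e)$ is the number of these sets that contain $e$, and $L(A):=\sum_{e\in A}L(e)$. The algorithms of~\cite{dVG,AK} maintain greedy collections, following Thorup's tree-packings~\cite{Tho}. There, $K$ is proportional to $\Phi$ or $\beta$, and a single update can propagate through all $K$ sets.

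We give up the greedy order and balance the loads by exchanges. Local balancing is the idea behind the dynamic densest subgraph algorithm of Sawlani and Wang~\cite{SW}. Exchanges guided by levels appear in the static push-relabel algorithms of Frank and Mikl\'os~\cite{FM} and Quanrud~\cite{Qua}. Our difficulty is that verifying local optimality requires a query for each of the $K$ sets. We therefore never verify it. Let $S\subseteq T$ be two sets of lightly loaded elements. If some $I_i$ has $|I_i\cap T|<\rk(S)$, then an exchange in $I_i$ moves load into $S$. Testing this for all $i$ costs a single query, since the numbers $|I_i\cap T|$ are known. If there is no such $i$ and $T$ is not much larger than $S$, then $S$ certifies that its low loads are nearly unavoidable.

For an integer $\tau$ and $W\subseteq E$, let
\[
v_\tau(W):=\tau|W|-K\rk(W).
\]
Every collection has $L(W)\le K\rk(W)$, so $v_\tau(W)$ is a lower bound on the total amount by which the loads fall short of $\tau$. Our main lemma maintains a collection that nearly attains this bound, at a cost independent of $K$.

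\begin{lemma}\label{lem:main}
Given $\eps\in(0,1/2)$ and $n$, there are positive integers $b$ and $\eta$, with $4\mid b$ and $\eta+1\le\eps b/8$, for which the following holds for every $K\ge1$. With $O(\eps^{-3}\log^3n)$ worst-case rank-queries per update, we can deterministically maintain a collection $I_1,\dots,I_K$ and, for each integer $\tau\in[b/8,7b/8]$, a set $W_\tau\subseteq E$ and its rank, such that
\begin{equation}\label{eq:main}
L(A)\ \ge\ \tau|A|-v_\tau(W_\tau)-\eta\min\{|A|,|\overline A|\}\qquad\text{for all }A\subseteq E.
\end{equation}
\end{lemma}

Singletons $A$ give the covering result, and $E$ and the complements of singletons give the packing result.

To obtain a worst-case bound, we perform a fixed number of exchange attempts per update and leave all other improvements undone. We replace the last term of~\eqref{eq:main} by a concave function of $|A|$, which we call the \emph{barrier}. An update violates the resulting inequality by at most $b$. Where the violation is largest, concavity forces the sorted loads to increase, and this provides sets $S\subseteq T$ of nearly equal size. So one sweep over $O(\eps^{-1}\log n)$ pairs $(S,T)$ lowers the largest violation by one, and $b=O(\eps^{-2}\log n)$ sweeps remove it.

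\subsubsection{The Lower Bound}
We reduce from set disjointness. Communication complexity was used for matroid query lower bounds by Harvey~\cite{Har} and in~\cite{BMNT}. The obstacle is that one rank-query can follow many augmenting paths in parallel, and so might solve disjointness by itself.

We use a layered graph with $n^{1-o(1)}$ families of $n^{1-o(1)}$ disjoint paths, and each family is activated by two updates. Every vertex owns two matroid elements, and a random bit decides which of them continues a given path. A query can follow a path only if it guesses all $\Theta(\log n)$ bits along it. The two players know these bits, but the algorithm does not. As a result, the players can simulate a query with $O(\log n)$ bits of communication on average, while each family encodes a fresh disjointness instance of size $n^{1-o(1)}$.

\subsection{Organization}
Section~\ref{sec:exchange} describes a single exchange. Section~\ref{sec:dynamic} derives Theorems~\ref{thm:pack} and~\ref{thm:cover} from Lemma~\ref{lem:main}, which is proved in Section~\ref{sec:balanced}. Section~\ref{sec:exact} proves Theorem~\ref{thm:lower} and Proposition~\ref{prop:exact}.

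\section{Finding an Exchange}\label{sec:exchange}

\paragraph{Preliminaries.}
For a collection and an integer $j$, let $E_{<j}$ and $E_{\le j}$ be the sets of elements with load less than $j$ and at most $j$, respectively. For $0\le N\le|E|$, let $P(N)$ be the sum of the $N$ smallest loads. We say that the level $j$ \emph{meets} $N$ if $|E_{<j}|\le N\le|E_{\le j}|$. Every $N$ is met by some level.

\paragraph{Algorithm.}
We find exchanges by the binary search of~\cite{CLSSW,Ngu}.

\begin{lemma}\label{lem:find}
Let $I$ be independent and let $S\subseteq T\subseteq E$ satisfy $|I\cap T|<\rk(S)$. With $O(\log n)$ rank-queries, we can find an independent set of the form $I+e$ or $I+e-f$, where $e\in S\setminus I$ and $f\in I\setminus T$.
\end{lemma}
\begin{proof}
Order $S$ and find, by binary search, the shortest prefix $S'$ with $\rk((I\cap T)\cup S')>|I\cap T|$. Its last element $e$ is not spanned by $I\cap T$. Since $e\in T$, this implies $e\notin I$. If $I+e$ is independent, we are done. Otherwise $I+e$ contains a unique circuit, which is not contained in $(I\cap T)+e$. Order $I\setminus T$ and find the shortest prefix whose union with $(I\cap T)+e$ is dependent. Its last element $f$ lies on the circuit, so $I+e-f$ is independent.
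\end{proof}

We call replacing $I$ by this new set an \emph{exchange for $(S,T)$}.

\begin{lemma}\label{lem:progress}
Let $j^-\le j^+$. An exchange for $(E_{<j^-},E_{\le j^+})$ in one set of the collection does not decrease any $P(N)$. If some level $j\in[j^-,j^+]$ meets $N$ before the exchange, then $P(N)$ strictly increases.
\end{lemma}
\begin{proof}
Let $F(j):=\sum_{e\in E}\max\{0,j-L(e)\}$. Every set $A$ of size $N$ has $L(A)\ge jN-F(j)$, with equality if $E_{<j}\subseteq A\subseteq E_{\le j}$. Hence
\[
P(N)=\max_{j\in\mathbb Z}\,(jN-F(j)),
\]
and every level that meets $N$ attains the maximum. In terms of the old loads, adding $e$ lowers $F(j)$ by one for all $j>L(e)$, and removing $f$ raises it by one for all $j\ge L(f)$. As $L(e)<j^-\le j^+<L(f)$, no $F(j)$ increases, and $F(j)$ decreases for all $j\in[j^-,j^+]$. The same is true if no element is removed.
\end{proof}

\section{Dynamic Packing and Covering}\label{sec:dynamic}
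In this section, we apply Lemma~\ref{lem:main}. Let $\Lambda\le n$ be an upper bound on the number we want to approximate. The choice $\Lambda=n$ is always valid. We run the algorithm of the lemma for
\[
K=2^i\cdot b/2,\qquad i=0,\dots,\lfloor\log\Lambda\rfloor.
\]
This takes $O(\eps^{-3}\log^3n\log(2\Lambda))$ queries per update, as claimed in both theorems. For every $\gamma\in[1,\Lambda]$, the choice $i=\lfloor\log\gamma\rfloor$ gives
\begin{equation}\label{eq:scale}
\frac b4<\frac K\gamma\le\frac b2,\qquad\text{and hence}\qquad \eta+1\le\frac\eps2\cdot\frac K\gamma.
\end{equation}
The algorithm does not need to know this $i$, since it reports the best solution among all the collections.

\subsection{Dynamic Matroid Packing}
\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Let $m:=|E|$ and $r:=\rk(E)$. One query reveals which collections consist of bases. Such a collection, with weight $1/\max_eL(e)$ on each base, is a fractional packing of value $K/\max_eL(e)$. This value is at most $\Phi$, because every base has at least $r-\rk(\overline A)$ elements in any set $A$. We report the largest of these values and the corresponding packing. We also report the set $\overline{W_\tau}$ with the smallest ratio $|\overline{W_\tau}|/(r-\rk(W_\tau))$, over all $K$ and $\tau$ with $\rk(W_\tau)<r$.

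Fix $K$ satisfying~\eqref{eq:scale} for $\gamma=\Phi$, and let $\tau:=\lceil K/\Phi\rceil\in[b/4,b/2]$. Every set $W$ satisfies $|\overline W|\ge\Phi(r-\rk(W))$, so $v_\tau(W)\le\tau m-Kr$. Now~\eqref{eq:main} with $A=E$ gives $L(E)\ge Kr$. Thus all $K$ sets are bases, and $L(E)=Kr$. With $A=E-e$ we get
\[
Kr-L(e)\ge\tau(m-1)-(\tau m-Kr)-\eta.
\]
Hence $L(e)\le\tau+\eta\le(1+\eps/2)K/\Phi$ for all $e$, and the packing has value at least $(1-\eps)\Phi$.

For the reported set, let $\tau':=\tau-\eta-1$. Then $\tau'\ge(1-\eps/2)K/\Phi\ge b/8$. Some element $e$ has $L(e)\ge\tau$, since the packing has value at most $\Phi$. Applying~\eqref{eq:main} to $\tau'$ and $A=E-e$ gives
\[
v_{\tau'}(W_{\tau'})\ge\tau'(m-1)-Kr+L(e)-\eta\ge\tau'm-Kr+1.
\]
Therefore $\tau'|\overline{W_{\tau'}}|<K(r-\rk(W_{\tau'}))$. So $\rk(W_{\tau'})<r$, and the ratio of $\overline{W_{\tau'}}$ is less than $K/\tau'\le(1+\eps)\Phi$.
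\end{proof}

\subsection{Dynamic Matroid Covering}
\begin{proof}[Proof of Theorem~\ref{thm:cover}]
A collection with positive loads, with weight $1/\min_eL(e)$ on each set, is a fractional cover of value $K/\min_eL(e)$. This value is at least $\beta$, because $L(A)\le K\rk(A)$ for every $A$. We report the smallest of these values and the corresponding cover. We also report the nonempty set $W_\tau$ with the largest ratio $|W_\tau|/\rk(W_\tau)$.

Fix $K$ satisfying~\eqref{eq:scale} for $\gamma=\beta$, and let $\tau:=\lfloor K/\beta\rfloor\in[b/4,b/2]$. Every set $W$ satisfies $|W|\le\beta\rk(W)$, so $v_\tau(W)\le0$. Now~\eqref{eq:main} with $A=\{e\}$ gives
\[
L(e)\ge\tau-\eta\ge(1-\eps/2)K/\beta
\]
for all $e$. So the cover has value at most $(1+\eps)\beta$.

For the reported set, let $\tau':=\tau+\eta+1\le(1+\eps/2)K/\beta\le7b/8$. Some element $e$ has $L(e)\le\tau$, since the cover has value at least $\beta$. Applying~\eqref{eq:main} to $\tau'$ and $A=\{e\}$ gives $v_{\tau'}(W_{\tau'})\ge\tau'-\eta-L(e)\ge1$. Hence $W_{\tau'}$ is nonempty, and its ratio exceeds $K/\tau'\ge(1-\eps)\beta$.
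\end{proof}

\section{Maintaining a Balanced Collection}\label{sec:balanced}
In this section, we prove Lemma~\ref{lem:main}. Set
\[
D:=4\lceil6/\eps\rceil,\qquad h:=3D\lceil\log n\rceil,\qquad b:=Dh,\qquad\eta:=3h-2.
\]
Then $4\mid b$ and $\eta+2=3b/D\le\eps b/8\le b/16$. Throughout, $\tau$ is an integer in $[b/8,7b/8]$ and $m:=|E|$.

\subsection{The Barrier}
Let $N_0:=0$ and $N_s:=N_{s-1}+\max\{1,\lfloor N_{s-1}/D\rfloor\}$. Then $N_1=1$ and $N_s\ge(1+\frac1{2D})N_{s-1}$, so $N_h\ge2^{(h-1)/(2D)}\ge n$. Define $\psi(0):=0$ and
\[
\psi(N)-\psi(N-1):=3h-2s\qquad\text{for }N_{s-1}<N\le N_s,\quad 1\le s\le h.
\]
These increments lie in $[h,\eta]$. The \emph{barrier} for a ground set of size $m$ is the integer-valued function
\[
\Psi(N):=\psi(\min\{N,m-N\}),\qquad 0\le N\le m.
\]
Its \emph{breakpoints} $0=a_0<a_1<\dots<a_p=m$ are the numbers $N_s\le m/2$, the number $\lfloor m/2\rfloor$, and the images of all these under $N\mapsto m-N$. Note that $p\le2h+1$.

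\begin{lemma}\label{lem:barrier}
On each interval $[a_{t-1},a_t]$, the barrier is linear with an integer slope $\sigma_t\in[-\eta,\eta]$. Moreover,
\begin{enumerate}
\item[(a)] $\sigma_{t+1}\le\sigma_t-2$ for $1\le t<p$, and
\item[(b)] $\Psi(N)\ge b\,(a_t-a_{t-1})$ for every integer $N$ with $a_{t-1}<N<a_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the left half, the slopes are $3h-2,3h-4,\dots$, all at least $h\ge2$. On the right half they are the negatives of these in reverse order. If $m$ is odd, there is also a middle interval of length one and slope zero. This gives the first statement and~(a).

For~(b), we may assume by symmetry that the interval lies in the left half, so that it is contained in some $[N_{s-1},N_s]$. It has an interior point, so $N_s-N_{s-1}\ge2$. Hence $a_t-a_{t-1}\le N_{s-1}/D\le N/D$, and $\Psi(N)\ge hN\ge hD(a_t-a_{t-1})$.
\end{proof}

\subsection{The Algorithm}
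The \emph{windows} are the $2p$ intervals $[a_t,a_t]$ and $[a_{t-1},a_t]$ for $1\le t\le p$. A level $j\in\{1,\dots,b\}$ \emph{fits} the window $[\alpha,\omega]$ if $\alpha\le|E_{<j}|$ and $|E_{\le j}|\le\omega$.

\paragraph{Sweeps.}
A \emph{sweep} processes each window once, in any order, always using the current loads. If no level fits the window, we skip it. Otherwise, we do the following.
\begin{enumerate}
\item Let $j^-$ and $j^+$ be the smallest and largest levels that fit. Set $S:=E_{<j^-}$ and $T:=E_{\le j^+}$, and query $\rk(S)$.
\item For every $\tau$ with $v_\tau(S)>v_\tau(W_\tau)$, set $W_\tau:=S$.
\item If there is an $i$ with $|I_i\cap T|<\rk(S)$, perform one exchange for $(S,T)$ in one such $I_i$.
\end{enumerate}

\paragraph{Updates.}
Initially, all sets $I_i$ and $W_\tau$ are empty. An inserted element starts with load zero. A deleted element is removed from all $I_i$ and all $W_\tau$. We then query the rank of each $W_\tau$, and reset $W_\tau:=\emptyset$ if $v_\tau(W_\tau)<0$. After either kind of update, we perform $b$ sweeps with the windows for the new value of $m$.

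Note that $v_\tau(W_\tau)\ge0$ during all sweeps. By Lemma~\ref{lem:find}, an update costs $O(b+bh\log n)=O(\eps^{-3}\log^3n)$ rank-queries.

\subsection{The Invariant}
Fix $\tau$. Define
\[
g(N):=\tau N-P(N)-\Psi(N)\qquad\text{and}\qquad \Delta:=\max_{0\le N\le m}g(N)-v_\tau(W_\tau).
\]
All these quantities are integers. We will show that $\Delta\le0$ at the end of each update. First, we show that every positive maximizer of $g$ is reached by some window.

\begin{lemma}\label{lem:contact}
Let $N\ge1$ be a maximizer of $g$. Let $[\alpha,\omega]$ be the window $[N,N]$ if $N$ is a breakpoint, and the window containing $N$ in its interior otherwise. Then some level fits $[\alpha,\omega]$ and meets $N$.
\end{lemma}
\begin{proof}
Let $x_1\le\dots\le x_m$ be the sorted loads. For $a_{t-1}<i\le a_t$ we have
\begin{equation}\label{eq:increment}
g(i)-g(i-1)=\tau-\sigma_t-x_i.
\end{equation}
Since $|\sigma_t|\le b/16-2$, both $\tau-\sigma_t$ and $\tau-\sigma_t+1$ lie in $\{1,\dots,b\}$.

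Suppose first that $N=a_t$, and let $j:=\tau-\sigma_t+1$. Maximality and~\eqref{eq:increment} give $x_N\le\tau-\sigma_t<j$. If $N<m$, they also give $x_{N+1}\ge\tau-\sigma_{t+1}>j$, by Lemma~\ref{lem:barrier}(a). So $|E_{<j}|=|E_{\le j}|=N$, as required.

Now suppose that $a_{t-1}<N<a_t$, and let $j:=\tau-\sigma_t$. Maximality gives $x_N\le j\le x_{N+1}$, so $j$ meets $N$. It remains to show that $j$ fits $[a_{t-1},a_t]$.

If $|E_{<j}|<a_{t-1}$, then $t\ge2$ and $x_i=j$ for all $a_{t-1}\le i\le N$. By~\eqref{eq:increment}, we have $g(a_{t-1})=g(N)$ and
\[
g(a_{t-1})-g(a_{t-1}-1)=\sigma_t-\sigma_{t-1}<0,
\]
which contradicts maximality. If $|E_{\le j}|>a_t$, then $t<p$ and $x_i=j$ for all $N<i\le a_t+1$. Then $g(a_t)=g(N)$ and $g(a_t+1)-g(a_t)=\sigma_t-\sigma_{t+1}>0$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:sweep}
A sweep never increases $\Delta$. If $\Delta>0$ at its start, it decreases $\Delta$ by at least one.
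\end{lemma}
\begin{proof}
During a sweep, no $g(N)$ increases, by Lemma~\ref{lem:progress}, and $v_\tau(W_\tau)$ does not decrease. This proves the first statement.

Suppose that $\Delta$ has the same positive value at the start and at the end, and let $N$ maximize $g$ at the end. By monotonicity, $g(N)$ and $v_\tau(W_\tau)$ are constant during the sweep, and $N$ maximizes $g$ throughout. Also $N\ge1$, since $g(0)=0\le v_\tau(W_\tau)<g(N)$.

Consider the moment at which the window $[\alpha,\omega]$ of Lemma~\ref{lem:contact} is processed. Some level $j\in[j^-,j^+]$ meets $N$, so
\[
\alpha\le|S|\le N\le|T|\le\omega.
\]
An exchange in Step~3 would decrease $g(N)$, by Lemma~\ref{lem:progress}. Hence $|I_i\cap T|\ge\rk(S)$ for all $i$. The set $T$ consists of the $|T|$ elements of smallest load, and their loads are at most $j^+\le b$. Summing over $i$ gives
\[
K\rk(S)\le L(T)\le P(N)+b(|T|-N).
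\]
Moreover, $\tau|S|\ge\tau N-b(N-|S|)$. After Step~2 we therefore have
\[
v_\tau(W_\tau)\ge v_\tau(S)\ge\tau N-P(N)-b(\omega-\alpha)\ge g(N).
\]
The last inequality follows from $\Psi\ge0$ if $\alpha=\omega$, and from Lemma~\ref{lem:barrier}(b) otherwise. This contradicts $\Delta>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By the definition of $P$,
\[
\Delta=\max_{A\subseteq E}\Bigl(\tau|A|-L(A)-\psi(\min\{|A|,|\overline A|\})\Bigr)-v_\tau(W_\tau).
\]
Initially $\Delta=0$. We claim that an update raises $\Delta$ by at most $b$ before the sweeps begin.

Suppose that $e$ is inserted. Compare the new term of a set $A$ with the old term of $A-e$. The loads agree, the size is larger by at most one, and the argument of $\psi$ is no smaller. Also, $v_\tau(W_\tau)$ is unchanged. So $\Delta$ increases by at most $\tau$.

Suppose that $e$ is deleted. Compare the new term of a set $A$ with the old term of the same set. Only the argument of $\psi$ can change, and it drops by at most one. Also, $v_\tau(W_\tau)$ drops by at most $\tau$. So $\Delta$ increases by at most $\eta+\tau\le b$.

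By Lemma~\ref{lem:sweep} and induction, $\Delta\le0$ after the $b$ sweeps of every update. This holds for all $\tau$ simultaneously, and it implies~\eqref{eq:main} because $\psi(N)\le\eta N$.
\end{proof}

\section{Exact Packing and Covering}\label{sec:exact}
We now prove the lower bound, and then the almost matching upper bound. We use the following theorem on set disjointness. Let $[M]:=\{1,\dots,M\}$.

\begin{theorem}[\cite{KS,Raz}]\label{thm:disj}
Suppose that Alice holds a subset $X$ and Bob holds a subset $Y$ of a universe of size $u$. Every public-coin protocol that decides whether $X\cap Y=\emptyset$, with error probability at most $1/3$ on every input, communicates $\Omega(u)$ bits in the worst case.
\end{theorem}

\subsection{A Graph with Many Path Families}
The next construction is essentially that of the disjoint-unique-paths graphs of Assadi, Konrad, Naidu, and Sundaresan~\cite{AKNS}. It goes back to Behrend~\cite{Beh}, Ruzsa and Szemer\'edi~\cite{RS}, and Hesse~\cite{Hes}. We include a proof of the form we need.

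\begin{lemma}\label{lem:graph}
Let $n$ be sufficiently large and $\ell:=3\lceil\log n\rceil$. There are a directed graph $G$ and an integer $M\ge n/2^{O(\sqrt{\log n\log\log n})}$ with $|V(G)|+M\le n/2$ and the following properties. For each $a\in[M]$, there are vertex-disjoint paths $P_{a,1},\dots,P_{a,M}$ with $\ell$ edges each, and a set $\Low_a$ of vertices not on these paths, such that
\begin{enumerate}
\item[(a)] the $M^2$ paths are pairwise edge-disjoint;
\item[(b)] every out-neighbor of a vertex in $\Low_a$ lies in $\Low_a$;
\item[(c)] every out-neighbor of a vertex on $P_{a,i}$ is its successor on $P_{a,i}$ or lies in $\Low_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let
\[
d:=\Bigl\lceil\sqrt{\tfrac{\log n}{\log\log n}}\Bigr\rceil,\qquad
w:=\Bigl\lfloor\Bigl(\frac{n}{4(\ell+1)^{d+1}}\Bigr)^{1/d}\Bigr\rfloor,\qquad
M:=\Bigl\lceil\frac{w^d}{dw^2}\Bigr\rceil.
\]
Inner products of vectors in $[w]^d$ lie in $[dw^2]$. By the pigeonhole principle, there are distinct $y_1,\dots,y_M\in[w]^d$ with the same squared norm $\rho$. For the same reason, for each $a$ there are distinct $u_{a,1},\dots,u_{a,M}\in[w]^d$ with the same inner product $c_a$ with $y_a$.

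The vertices of $G$ are the pairs $(t,v)$ with $0\le t\le\ell$ and $v\in[(t+1)w]^d$. For $t<\ell$ and every $a'\in[M]$, there is an edge from $(t,v)$ to $(t+1,v+y_{a'})$. The path $P_{a,i}$ consists of the vertices $(t,u_{a,i}+ty_a)$ for $0\le t\le\ell$. Paths with the same $a$ are vertex-disjoint, and paths with different $a$ use edges of different directions. This gives~(a).

Define the $a$-height of $(t,v)$ as $\langle v,y_a\rangle-c_a-t\rho$, and let $\Low_a$ be the set of vertices of negative $a$-height. The vertices of $P_{a,i}$ have $a$-height zero. Along an edge of direction $y_{a'}$, the $a$-height changes by $\langle y_{a'},y_a\rangle-\rho=-\|y_a-y_{a'}\|^2/2$. This gives~(b) and~(c).

Finally, $|V(G)|\le(\ell+1)^{d+1}w^d\le n/4$ and $M\le w^d\le n/4$. For large $n$ we have $1\le w\le n^{1/d}$, and
\[
M\ge\frac{n}{d\,2^{d+2}(\ell+1)^{d+1}n^{2/d}}=n/2^{O(\sqrt{\log n\log\log n})}.\qedhere
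\]
\end{proof}

We call a vertex of $G$ \emph{$a$-high} if it lies neither in $\Low_a$ nor on any of the paths $P_{a,i}$.

\subsection{The Hard Instance}
In a \emph{transversal matroid} over a vertex set $V$, each element $e$ has a neighborhood $\Gamma(e)\subseteq V$. A set is independent if its elements can be matched to distinct neighbors. K\H onig's theorem gives
\begin{equation}\label{eq:konig}
\rk(A)=|A|+\min_{U\subseteq V}f_A(U),\qquad f_A(U):=|U|-|\{e\in A:\Gamma(e)\subseteq U\}|.
\end{equation}
Adding an element with any nonempty neighborhood is a valid insertion.

\paragraph{The Matroid.}
Let $X,Y\subseteq[M]^2$, and let $\chi$ be a coloring of the edges of $G$ with the colors $0$ and~$1$. Set $V:=V(G)\cup\{z_1,\dots,z_M\}$, where the $z_a$ are new vertices. Every $v\in V$ \emph{owns} two elements $e_v^0$ and $e_v^1$. Both elements of $z_a$ have neighborhood $\{z_a\}$. For $v\in V(G)$ and $c\in\{0,1\}$, the neighborhood of $e_v^c$ consists of
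\begin{itemize}
\item the vertex $v$;
\item every $v'$ such that $vv'$ is an edge of color $c$;
\item every $z_a$ such that $v$ is $a$-high, or $v$ is the last vertex of a path $P_{a,i}$ with $(a,i)\in Y$.
\end{itemize}
For each $a\in[M]$, let $R_a:=\Low_a\cup\{z_{a'}:a'\neq a\}$, and define one more element $x_a$ by
\[
\Gamma(x_a):=R_a\cup\{\text{first vertex of }P_{a,i}:(a,i)\in X\}.
\]

Fix $a$. By Lemma~\ref{lem:graph}, the elements owned by vertices of $R_a$ have their neighborhoods inside $R_a$. Next, write $P_{a,i}=v_0v_1\cdots v_\ell$ and disregard neighbors in $R_a$. For $t<\ell$, the vertex $v_t$ owns a \emph{link} with neighborhood $\{v_t,v_{t+1}\}$ and a \emph{stop} with neighborhood $\{v_t\}$. The color of $v_tv_{t+1}$ decides which element is which. If $(a,i)\notin Y$, both elements of $v_\ell$ have neighborhood $\{v_\ell\}$, and we call them stops as well. If $(a,i)\in Y$, both have neighborhood $\{v_\ell,z_a\}$.

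\paragraph{The Updates.}
First, insert the $2|V|$ owned elements. Then run \emph{phases} $a=1,\dots,M$. In phase $a$, delete $e_{z_a}^1$, insert $x_a$, read the answer of the algorithm, delete $x_a$, and reinsert $e_{z_a}^1$.

There are at most $3n$ updates, and the ground set never has more than $2|V|\le n$ elements. The names of the updated elements do not depend on $X$, $Y$, or $\chi$. At all times, the elements can be assigned to neighbors with at most three per vertex, so $\beta\le3$.

\begin{lemma}\label{lem:gap}
Consider the moment at which the answer is read in phase $a$. If $(a,i)\in X\cap Y$ for some $i$, then $\Phi=\beta=2$. Otherwise, $\Phi\le2(1-1/n)$ and $\beta\ge2(1+1/n)$.
\end{lemma}
\begin{proof}
At this moment $|E|=2|V|$, and $\rk(E)=|V|$ because every vertex owns an element of $E$.

Suppose that $(a,i)\in X\cap Y$, and write $P_{a,i}=v_0\cdots v_\ell$. Assign $x_a$ to $v_0$, the link of each $v_t$ to $v_{t+1}$, one element of $v_\ell$ to $z_a$, and all other elements to their owners. Every vertex receives exactly two elements. Thus $E$ is the disjoint union of two bases, and $\Phi=\beta=2$.

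Otherwise, let $U$ consist of $R_a$ and all vertices of the paths $P_{a,i}$ with $(a,i)\in X$. Let $A$ consist of $x_a$ and the elements owned by vertices of $U$. All these elements have their neighborhoods in $U$, so $\rk(A)\le|U|$, while $|A|=2|U|+1$. Hence $\beta\ge2+1/|V|$. Since $z_a\notin U$, the number $k:=|V|-|U|$ is positive. We have $|\overline A|=2k-1$ and $\rk(E)-\rk(A)\ge k$, so $\Phi\le2-1/|V|$. Now use $|V|\le n/2$.
\end{proof}

\subsection{Simulating Rank-Queries}
Suppose that Alice knows $X$, Bob knows $Y$, and both know $\chi$. Then Bob knows all neighborhoods except those of the elements $x_a$. We say that a set of elements \emph{traces} the path $P_{a,i}=v_0\cdots v_\ell$ if, for every $t<\ell$, it contains the link of $v_t$ but not the stop of $v_t$. Both players can tell which paths a given set traces.

\begin{lemma}\label{lem:simulate}
Let $A$ be a set of owned elements. Alice can compute $\rk(A+x_a)$ from $O(\log n)$ bits sent by Bob, provided she knows, for each path $P_{a,i}$ traced by $A$, whether $(a,i)\in Y$.
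\end{lemma}
\begin{proof}
By~\eqref{eq:konig}, we have $\rk(A+x_a)=\min\{\rk(A)+1,\ |A|+\mu_1,\ |A|+\mu_2\}$, where
\begin{align*}
\mu_1&:=\min\{f_A(U):\Gamma(x_a)\subseteq U,\ z_a\in U\},\\
\mu_2&:=\min\{f_A(U):\Gamma(x_a)\subseteq U,\ z_a\notin U\}.
\end{align*}
The sets $U$ in the definition of $\mu_1$ contain all of $z_1,\dots,z_M$. So $\mu_1$ does not depend on $Y$, and Alice can compute it. Bob sends $\rk(A)$ and
\[
\mu_0:=\min\{f_A(U):R_a\subseteq U,\ z_a\notin U\}.
\]
It remains to show that Alice can compute $\mu_2-\mu_0$.

Let $R_a\subseteq U$ and $z_a\notin U$. Every element with an $a$-high neighbor is owned by an $a$-high vertex, by Lemma~\ref{lem:graph}(b) and~(c). Such an element is adjacent to $z_a$, and so it is not counted in $f_A(U)$. Hence the minimizers for $\mu_0$ and $\mu_2$ contain no $a$-high vertex. For such sets $U$,
\[
f_A(U)=C+\sum_{i\in[M]}f_i(U\cap P_{a,i}).
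\]
Here $C$ does not depend on $U$, and $f_i(U')$ is $|U'|$ minus the number of links and stops of $P_{a,i}$ that belong to $A$ and have their neighborhoods in $U'\cup R_a$. Consequently,
\[
\mu_2-\mu_0=\sum_{i:\,(a,i)\in X}\delta_i,
\]
where $\delta_i$ is the increase in the minimum of $f_i$ when $U'$ is required to contain the first vertex of $P_{a,i}$.

Write $P_{a,i}=v_0\cdots v_\ell$, and let $q\le\ell$ be maximal such that $A$ contains the links of $v_0,\dots,v_{q-1}$. The function $f_i$ splits into a term for the segment $v_0\cdots v_q$ and a term for the rest of the path. Let $k$ be the number of stops in $A$ owned by the segment. A nonempty subset of the segment has value at least $1-k$, the whole segment has value exactly $1-k$, and the empty set has value~$0$. Thus $\delta_i=1$ if $k=0$, and $\delta_i=0$ otherwise. Whether $k=0$ can depend on $Y$ only if $q=\ell$ and $A$ contains no stop of $v_0,\dots,v_{\ell-1}$. In that case $A$ traces $P_{a,i}$, and Alice knows whether $(a,i)\in Y$.
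\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:gap}, each of $\lfloor\Phi\rfloor$ and $\lceil\beta\rceil$ distinguishes the two cases of a phase. So does a $(1\pm\eps)$-approximation of $\Phi$ or $\beta$ when $\eps\le1/(3n)$. For larger $\eps$, we use the construction with $\lfloor1/(3\eps)\rfloor$ in place of $n$. It therefore suffices to consider an algorithm that distinguishes the two cases in each phase with probability at least $2/3$. Suppose that it makes at most $3nq$ queries in expectation on each of our update sequences.

Run $O(\log n)$ independent copies and take the majority in each phase. Then all $M$ answers are correct with probability at least $9/10$. By Markov's inequality, there is a positive integer $Q=O(1+qn\log n)$ such that the copies together make more than $Q$ queries with probability at most $1/10$. From now on we treat the copies as one algorithm.

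Alice and Bob use public coins to choose $\chi$ uniformly at random and, independently, the random bits of the algorithm. Both simulate the algorithm on the update sequence. Bob answers every query that contains no element $x_a$. For a query $A+x_a$, he sends the message of Lemma~\ref{lem:simulate}. For each path $P_{a,i}$ traced by $A$, he also \emph{reveals} whether $(a,i)\in Y$, unless he has done so before. Alice then announces the rank. The players abort if the number of queries or the number of revealed bits would exceed $Q$. The protocol communicates $O(Q\log n)$ bits. If it does not abort and all answers are correct, the players learn whether $X\cap Y=\emptyset$, by Lemma~\ref{lem:gap}.

We bound the probability that the first $Q$ queries require more than $Q$ revealed bits. Fix $X$, $Y$, and the random bits of the algorithm. The algorithm learns about $\chi$ only through the answers, which lie in $\{0,\dots,n\}$. So, as $\chi$ varies, at most $(n+1)^Q$ different sequences of its first $Q$ queries can occur.

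Fix one such sequence. There are at most $Qn$ pairs consisting of a query $A+x_a$ in the sequence and a path $P_{a,i}$. A fixed set traces a fixed path for at most one coloring of the $\ell$ edges of that path. The paths are edge-disjoint. Hence, for any $Q$ pairs with distinct paths, the probability over $\chi$ that each query traces its path is at most $2^{-\ell Q}\le n^{-3Q}$. A union bound over the sequences and the choices of pairs bounds the probability in question by
\[
(n+1)^Q\binom{Qn}{Q}n^{-3Q}\le\Bigl(\frac{3(n+1)}{n^2}\Bigr)^Q\le\frac1{10}.
\]
The protocol thus fails with probability at most $3/10$. Theorem~\ref{thm:disj} gives $Q\log n=\Omega(M^2)$, and therefore
\[
q=\Omega\Bigl(\frac{M^2}{n\log^2n}\Bigr)=n/2^{O(\sqrt{\log n\log\log n})}.\qedhere
\]
\end{proof}

\subsection{An Almost Matching Upper Bound}
Let $r_k(E)$ be the largest size of a union of $k$ independent subsets of $E$, and let $\lambda_k:=r_k(E)-r_{k-1}(E)$. The function $r_k$ is the rank function of a matroid, the $k$-fold union of $\M$. We use two known results.
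\begin{itemize}
\item (Dias da Silva~\cite{Dia}.) In a loopless matroid, $\lambda_1\ge\lambda_2\ge\cdots$, and $E$ has a partition into independent sets $I_1,I_2,\dots$ with $|I_k|=\lambda_k$.
\item (Matroid partition; see~\cite[Chapter~42]{Sch}.) Let $J_i$ be independent in a matroid $\M_i$ on $E$, and suppose that the $J_i$ partition $E-g$. For $e\notin J_i$, draw an arc from $e$ to $f\in J_i$ if $J_i-f+e$ is independent in $\M_i$, and call $e$ a sink if $J_i+e$ is independent in $\M_i$. Then $E$ can be partitioned into independent sets of the $\M_i$ if and only if $g$ reaches a sink. In that case, exchanging along a shortest such path gives the partition.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
We maintain a partition as in the first result. Then $\lceil\beta\rceil$ is the number of nonempty parts, and $\lfloor\Phi\rfloor$ is the number of parts of size $\lambda_1=\rk(E)$.

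Consider adding an element $e$ to $E$. Each $r_k$ increases by $0$ or $1$, and by $1$ for large $k$. If $r_k$ increases, then $I_1\cup\dots\cup I_k+e$ is a union of $k$ independent sets, and adding $I_{k+1}$ shows that $r_{k+1}$ increases too. Hence an update changes the vector $\lambda$ by one in a single coordinate $k_0$.

Let $\lambda$ be the vector before the update, and let $\mathbf 1_k$ be the $k$th unit vector. After an insertion, a partition into independent sets of sizes $\lambda+\mathbf 1_k$ exists if and only if $k\ge k_0$. Indeed, for $k<k_0$ its first $k$ parts would be too large. For $k>k_0$, start from a partition of sizes $\lambda+\mathbf 1_{k_0}$ and use the exchange property to move an element from part $k_0$ to the smaller part $k$. In the same way, after a deletion and for $\lambda_k\ge1$, a partition of sizes $\lambda-\mathbf 1_k$ exists if and only if $k\le k_0$. So binary search finds $k_0$ and the new partition with $O(\log n)$ tests of a size vector $\mu=\lambda\pm\mathbf 1_k$.

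For a test, let $\M_i$ be the truncation of $\M$ to sets of size at most $\mu_i$. After an insertion, take the old parts as the $J_i$, and let $g$ be the new element. After a deletion, remove the deleted element from its part. If this was part $k$, the test succeeds. Otherwise, take any element $g$ out of part $k$. Now exactly one part $J_{i_0}$ is smaller than its prescribed size, and the sinks are the elements that it does not span. The in-neighbors of $f\in J_i$ are the elements other than $f$ that are not spanned by $J_i-f$.

We run a breadth-first search backwards from the sinks, discovering arcs as in~\cite{CLSSW,Ngu}. One rank-query decides whether an unvisited sink, or an unvisited in-neighbor of $f$, exists. If so, binary search finds one with $O(\log n)$ queries. Each element is visited at most once, so a test costs $O(n\log n)$ queries.
\end{proof}

\end{document}
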